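\documentclass[reqno]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Books and fans of rainbow triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A triangle in an edge-colored graph is rainbow if its edges have three
different colors. We prove that if an edge-colored graph of order $n>400$ has
minimum color degree $\delta\geq n/2$, then some edge lies in at least
$\delta-n/3$ rainbow triangles, unless the graph is a properly colored
$K_{n/2,n/2}$. This is a rainbow analogue of the $n/6$ theorem of Edwards and
of Khad\v{z}iivanov and Nikiforov. The bound is attained for $\delta=n/2$ and
for infinitely many other values of $\delta/n$.

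We also prove a conjecture of Li, Ning, Shi and Zhang: minimum color degree
$(n+1)/2$ forces $k$ rainbow triangles meeting only in a common vertex once
$n\geq2k^{2}+O(k)$. The coefficient $2$ cannot be lowered.

The proofs rest on weighted averages of book sizes and on stability arguments.

\textbf{Keywords: }\textit{book, fan, rainbow triangle, color degree}
\end{abstract}

\section{Introduction}

For graph-theoretic terms not explained here the reader may consult
\cite{Bol}. We let $e(G)$ be the number of edges of a graph $G$, $\Gamma(u)$
the neighborhood of a vertex $u$, and $d(u)$ its degree.

Throughout, $G$ is a graph of order $n$ together with an arbitrary coloring
$c$ of its edges. The \emph{color degree} $d^{c}(u)$ is the number of distinct
colors on the edges at $u$, and $\delta^{c}(G)$ is the minimum color degree.
The coloring is \emph{proper} if $d^{c}(u)=d(u)$ for every $u$.

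A triangle is \emph{rainbow} if its edges have three different colors. A
vertex $w$ is a \emph{page} of an edge $uv$ if $uvw$ is a rainbow triangle.
The largest number of pages of an edge is the \emph{rainbow booksize} $rb(G)$.
A $k$-\emph{fan} is a family of $k$ triangles that have one vertex in common
and are otherwise disjoint.

Erd\H{o}s \cite{Erd} proved that every graph with more than $n^{2}/4$ edges
has an edge in linearly many triangles, and conjectured that $n/6$ is the right
number. This was established by Edwards \cite{Edw} and by Khad\v{z}iivanov and
Nikiforov \cite{KN}. In particular, minimum degree $(n+1)/2$ forces $n/6$
triangles on one edge. The colored theory starts with the following result of
H. Li \cite{Li}; see also \cite{LNXZ}.

\begin{theorem}[H. Li]
\label{thLi}If $\delta^{c}(G)\geq(n+1)/2$, then $G$ contains a rainbow triangle.
\end{theorem}

The number of rainbow triangles under this condition was studied in
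\cite{LNSZ} and \cite{NT}. It may be only $O(n^{2})$, so a large book cannot be
found by comparing it with the number of edges. Chen and Ning \cite{CN} took up
the colored versions of the book and fan problems and proved the following.

\begin{theorem}[Chen and Ning]
\label{thCN}Let $k\geq2$.

\emph{(i)} If $n\geq3k-2$ and $\delta^{c}(G)\geq(n+k-1)/2$, then $rb(G)\geq k$.

\emph{(ii)} If $n\geq2k+9$ and $\delta^{c}(G)\geq(n+2k-3)/2$, then $G$ contains
a $k$-fan of rainbow triangles.
\end{theorem}

They also raised the question of how sharp these conditions are. When
$\delta^{c}(G)=(n+1)/2$, part (i) gives two rainbow triangles on an edge,
against $n/6$ triangles in the uncolored case. Our main result removes this gap.

\begin{theorem}
\label{th1}Let $n>400$ and $\delta^{c}(G)\geq n/2$. Then either $G$ is a
properly colored $K_{n/2,n/2}$, or
\begin{equation}
rb(G)\geq\delta^{c}(G)-\frac{n}{3}.\label{mainin}
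\end{equation}
If equality holds in (\ref{mainin}), then $G$ is regular and properly colored.
\end{theorem}

Thus, for $n>400$, the hypothesis of Theorem \ref{thLi} already gives an edge in
at least $(n+3)/6$ rainbow triangles.

For fans, Li, Ning, Shi and Zhang \cite[Section 5]{LNSZ} conjectured that the
dependence of the color degree on $k$ can be dropped: $\delta^{c}(G)\geq
(n+1)/2$ should suffice when $n=\Omega(k^{2})$. We prove this with the best
leading coefficient.

\begin{theorem}
\label{th2}There is an absolute constant $C$ such that if $k\geq1$,
$n\geq2k^{2}+Ck$ and $\delta^{c}(G)\geq(n+1)/2$, then $G$ contains a $k$-fan of
rainbow triangles.
\end{theorem}

Complete bipartite graphs show that the color degree conditions in both
theorems cannot be weakened. Sharpness is discussed further in Section
\ref{secTight}.

Two of our ingredients come from earlier work. Summing, over all triangles, an
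inequality for the three books on a triangle is the method of Khad\v{z}iivanov
and Nikiforov \cite{KN} and of Bollob\'{a}s and Nikiforov \cite{BoNi}. Setting
the repeated colors at a vertex against its excess of degree over color degree
is the idea behind the counting in \cite{CMNO}, \cite{LNSZ} and \cite{CN}. The
new step is Lemma \ref{leW}, which combines the two with a loss small enough to
preserve the constant in (\ref{mainin}).

\section{A stability result for rainbow books}

Theorem \ref{th1} will be deduced from the following statement, which says that
repeated colors can only increase the guaranteed booksize.

\begin{theorem}
\label{th3}Let $n>400$ and $\delta=\delta^{c}(G)\geq n/2$. If $rb(G)\leq
\delta-n/3$, then $G$ is $\delta$-regular and properly colored, and every edge
has either $0$ or $\delta-n/3$ pages.
\end{theorem}

We begin with the counting results that we need. Their proofs are postponed to
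Section \ref{secProofs}.

\subsection{Results related to color degrees}

Write $\delta=\delta^{c}(G)$, and let $t(G)$ be the number of rainbow triangles.
For a vertex $u$ put
\[
s(u)=d(u)-\delta,\qquad\text{so that}\qquad0\leq s(u)\leq n-\delta-1.
\]
If a color $\alpha$ appears at $u$, let $m_{\alpha}(u)+1$ be the number of
edges of color $\alpha$ at $u$. Then
\begin{equation}
\sum_{\alpha}m_{\alpha}(u)=d(u)-d^{c}(u)\leq s(u).\label{summ}
\end{equation}
For an edge $e=uv$ put
\[
m(u,v)=m_{c(uv)}(u),\qquad j(u,v)=s(u)-m(u,v),\qquad\sigma(e)=j(u,v)+j(v,u).
\]
By (\ref{summ}), all three are nonnegative integers.

Call a vertex $w$ \emph{clean} for $e=uv$ if it is adjacent to both $u$ and
$v$, and neither $uw$ nor $vw$ has color $c(e)$. A clean vertex $w$ is a page
exactly when $c(uw)\neq c(vw)$. Let $p(e)$ be the number of pages of $e$, and
let $q(e)$ be the number of clean vertices that are not pages. Sums over $e$
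and over $u$ run over all edges and all vertices, unless we say otherwise.

\begin{lemma}
\label{leB}\emph{(i)} Every edge $e$ satisfies $p(e)+q(e)\geq2\delta-n+\sigma(e)$.

\emph{(ii)} We have
\[
\sum_{e}q(e)\leq\frac{1}{2}\sum_{u}s(u)\left(  s(u)+1\right)  .
\]

\emph{(iii)} If the edges from $u$ to a set $U\subset\Gamma(u)$ have distinct
colors, then
\begin{align*}
\sum_{v\in U}j(u,v) &  \geq\left(  |U|-1\right)  s(u),\\
\sum_{v\in U}j(u,v)\left(  j(u,v)+1\right)   &  \geq\left(  |U|-2\right)
s(u)\left(  s(u)+1\right)  .
\end{align*}
\end{lemma}

In part (iii) we can always take $|U|=\delta$. In particular,
\begin{equation}
\sum_{e}\sigma(e)\geq(\delta-1)\sum_{u}s(u).\label{sumsig}
\end{equation}
If $\delta>n/2$, then $s(u)+1\leq n-\delta\leq\delta-1$. Summing (i) over all
edges and applying (ii) and (\ref{sumsig}), we obtain a variant of the counting
theorem of \cite{LNSZ}.

\begin{corollary}
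\label{corT}If $\delta>n/2$, then
\[
3t(G)=\sum_{e}p(e)\geq(2\delta-n)e(G)+\frac{\delta-1}{2}\sum_{u}s(u).
\]
\end{corollary}

\subsection{A weighted average of book sizes}

In the next lemma each edge is weighted by the number of its pages.

\begin{lemma}
\label{leW}Let $\beta=\delta-n/3$. Then
\[
\sum_{e}p(e)\left(  p(e)+q(e)-\beta\right)  \geq\sum_{e}\left(  \frac
{p(e)\sigma(e)}{2}-\frac{\sigma(e)^{2}}{16}-\frac{\sigma(e)}{2}\right)  .
\]
\end{lemma}

For a regular, properly colored graph we have $q=\sigma=0$, and the lemma gives
$\sum p(e)^{2}\geq\beta\sum p(e)$ at once. In general, the term with $q(e)$ has
to be paid for by the right-hand side, and this is our next task.

\subsection{Proof of Theorem \ref{th3}}

If $\delta>2n/3$, then Corollary \ref{corT} gives $rb(G)\geq2\delta
-n>\delta-n/3$, contrary to the hypothesis. So we may write
\[
\delta=\frac{n}{2}+\tau,\qquad\beta=\delta-\frac{n}{3}=\frac{n}{6}+\tau
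,\qquad0\leq\tau\leq\frac{n}{6}.
\]
Set $\mu=4(\delta-2)/5$, and note that
\begin{equation}
\mu-\beta=\frac{7n}{30}-\frac{\tau}{5}-\frac{8}{5}>0.\label{mub}
\end{equation}
For an edge $e=uv$ put
\[
g(e)=j(u,v)\left(  j(u,v)+1\right)  +j(v,u)\left(  j(v,u)+1\right)  .
\]
By Lemma \ref{leB}(iii) we have $\sum_{e}g(e)\geq(\delta-2)\sum_{u}
s(u)(s(u)+1)$. Hence Lemma \ref{leB}(ii) gives
\begin{equation}
\mu\sum_{e}q(e)\leq\frac{2}{5}\sum_{e}g(e).\label{qg}
\end{equation}
Omitting the argument $e$ on the right, define
\[
E(e)=(\beta-p)(p+q)+(\mu-\beta)q+\frac{p\sigma}{2}-\frac{\sigma^{2}}{16}
-\frac{\sigma}{2}-\frac{2g}{5}.
\]
The first two terms add up to $\mu q-p(p+q-\beta)$. Therefore Lemma \ref{leW}
and (\ref{qg}) imply
\begin{equation}
\sum_{e}E(e)\leq0.\label{sumE}
\end{equation}

We now bound each $E(e)$ from below. Write $x_{+}=\max\{x,0\}$. By hypothesis
$p\leq\beta$, and by Lemma \ref{leB}(i), $p+q\geq\sigma$. Hence
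\begin{equation}
(\beta-p)(p+q)+\frac{p\sigma}{2}\geq\frac{\beta\sigma}{2}=\frac{n\sigma}
{12}+\frac{\tau\sigma}{2}.\label{e1}
\end{equation}
The same two facts give $q\geq2\tau+\sigma-\beta\geq\sigma-n/6$, using Lemma
\ref{leB}(i) in full. So, by (\ref{mub}),
\begin{equation}
(\mu-\beta)q\geq\frac{7n}{30}\left(  \sigma-\frac{n}{6}\right)  _{+}-\left(
\frac{\tau}{5}+\frac{8}{5}\right)  \sigma.\label{e2}
\end{equation}
Finally, each of $j(u,v)$ and $j(v,u)$ is at most $\sigma$ and at most $n/2$.
Thus $\sigma\leq n$ and
\begin{equation}
g\leq\sigma\min\left\{  \sigma,n/2\right\}  +\sigma.\label{e3}
\end{equation}
Combining (\ref{e1}), (\ref{e2}) and (\ref{e3}), and discarding the nonnegative
term $3\tau\sigma/10$, we find that
\[
E(e)\geq n^{2}\varphi\left(  \frac{\sigma}{n}\right)  -\frac{5\sigma}{2},
\]
where
\[
\varphi(x)=\frac{x}{12}+\frac{7}{30}\left(  x-\frac{1}{6}\right)  _{+}
-\frac{x^{2}}{16}-\frac{2x}{5}\min\left\{  x,\frac{1}{2}\right\}  .
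\]
The function $\varphi$ is concave on each of the intervals $[0,1/6]$,
$[1/6,1/2]$ and $[1/2,1]$, and
\[
\varphi(0)=0,\qquad\varphi\left(  \frac{1}{6}\right)  =\frac{1}{960}
,\qquad\varphi\left(  \frac{1}{2}\right)  =\frac{11}{2880},\qquad
\varphi(1)=\frac{11}{720}.
\]
The inequality $\varphi(x)\geq x/160$ holds at these four points, and so it
holds on $[0,1]$. Consequently
\[
E(e)\geq\left(  \frac{n}{160}-\frac{5}{2}\right)  \sigma(e).
\]
As $n>400$, it follows from (\ref{sumE}) that $\sigma(e)=0$ and $E(e)=0$ for
every edge $e$.

Now (\ref{sumsig}) shows that $s(u)=0$ for every $u$. Thus $d(u)=d^{c}
(u)=\delta$, that is, $G$ is $\delta$-regular and properly colored. In
particular $q(e)=g(e)=0$, and $E(e)=0$ becomes $(\beta-p(e))p(e)=0$, as
required.\hfill$\square$

\section{Proof of Theorem \ref{th1}}

Let $\delta=\delta^{c}(G)$. If $rb(G)>\delta-n/3$, there is nothing to prove.
Otherwise, by Theorem \ref{th3}, $G$ is $\delta$-regular and properly colored,
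which settles the case of equality.

If $rb(G)<\delta-n/3$, then Theorem \ref{th3} also shows that no edge has a
page. Every triangle of a properly colored graph is rainbow, so $G$ is
triangle-free. Since $e(G)=\delta n/2\geq n^{2}/4$, the case of equality in
Mantel's theorem gives $G=K_{n/2,n/2}$.\hfill$\square$

\section{Proof of Theorem \ref{th2}}

Suppose that $\delta=\delta^{c}(G)\geq(n+1)/2$ and $n\geq2k^{2}+Ck$, but $G$
contains no $k$-fan of rainbow triangles. The constants implied by $O(\cdot)$
below are absolute and do not depend on $C$. Since $n\geq Ck$, by taking $C$
large we may assume that each of the finitely many bounds written as $O(k)$ is
less than $n/100$.

For a vertex $v$, let $L(v)$ be the graph formed by the edges of which $v$ is a
page. It has no matching of size $k$. Hence the vertices of a maximal matching
form a set $W(v)$ with
\begin{equation}
|W(v)|<2k,\qquad\text{and every edge of }L(v)\text{ meets }W(v).\label{cover}
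\end{equation}

We shall show in three claims that $G$ is very close to a properly colored
complete bipartite graph. The claims are proved in Section \ref{secProofs}. The
first one controls the individual neighborhoods.

\begin{claim}
\label{cl1}Every vertex $v$ satisfies $s(v)=O(k)$ and $d(v)\leq n/2+O(k)$, and
the set $\Gamma(v)$ induces $O(kn)$ edges.
\end{claim}

The second one supplies the bipartition.

\begin{claim}
\label{cl2}There is a partition $V(G)=A\cup B$ into classes of size $n/2+O(k)$
such that every vertex has $O(k)$ neighbors in its own class and $O(k)$
non-neighbors in the other class.
\end{claim}

Call an edge \emph{inner} if its ends are in the same class. For an inner edge
$e=uv$ we have $m(u,v)+m(v,u)\leq s(u)+s(v)=O(k)$. Hence all but $O(k)$ vertices
of the other class are clean for $e$. In particular,
\begin{equation}
p(e)+q(e)\geq n/3\qquad\text{for every inner edge }e.\label{inner}
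\end{equation}
The third claim shows that repeated colors are rare.

\begin{claim}
\label{cl3}We have $\sum_{u}s(u)=O(k^{2})$ and $\sum_{e}q(e)=O(k^{3})$.
\end{claim}

Call an inner edge $e$ \emph{thick} if $p(e)\geq2k$. By (\ref{inner}), an inner
edge that is not thick has $q(e)\geq n/4$. By Claim \ref{cl3} and $n\geq k^{2}
$, there are $O(k^{3}/n)=O(k)$ such edges.

No vertex lies in $k$ thick edges. Indeed, given thick edges $vu_{1}
,\ldots,vu_{k}$, we could choose their pages one at a time, distinct from each
other and from $u_{1},\ldots,u_{k}$, and obtain a $k$-fan.

Assume that $|A|\geq|B|$. Since $\delta>n/2\geq|B|$, every vertex of $A$ lies in
an inner edge. So the thick edges within $A$ cover at least $n/2-O(k)$ vertices.
A minimal set of thick edges covering these vertices is a union of disjoint
stars, each with at most $k$ vertices. Taking at most one edge from each star,
we obtain a matching $M$ within $A$ with
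\[
\frac{n}{2k}-O(1)\leq|M|\leq\frac{n}{2k}.
\]

Let us count the pairs $(e,w)\in M\times B$ such that $w$ is not a page of $e$.
There are $O(k)|M|=O(n)$ pairs in which $w$ is not clean for $e$. In every other
such pair, $w$ is joined to the two ends of $e$ in the same color. The edges of
$M$ are disjoint, so for a given $w$ this happens at most $d(w)-d^{c}(w)\leq
s(w)$ times. By Claim \ref{cl3}, the total number of pairs is therefore
$O(n)+O(k^{2})=O(n)$.

Since $|B|\geq n/3$, some $w\in B$ is a page of all but $O(1)$ edges of $M$.
These edges form a fan of rainbow triangles with center $w$. Hence
$n/(2k)-O(1)<k$, that is, $n<2k^{2}+O(k)$. For $C$ large enough this is a
contradiction.\hfill$\square$

\section{\label{secTight}Tightness of Theorems \ref{th1} and \ref{th2}}

For books we use a construction known from the uncolored problem; see
\cite{EFG} and \cite{BoNi}. Let $\ell\geq4$ and $a\geq1$. Take the vertex set
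$\{1,2,3\}\times\{1,\ldots,\ell\}\times\{1,\ldots,a\}$, join two vertices if
they differ in both the first and the second coordinate, and give all edges
distinct colors. Then $n=3\ell a$, every color degree is $2(\ell-1)a$, and every
edge has exactly $(\ell-2)a$ pages. This proves the following.

\begin{proposition}
For every $\ell\geq4$ there are arbitrarily large edge-colored graphs with
\[
\delta^{c}(G)=\frac{2(\ell-1)}{3\ell}\,n\qquad\text{and}\qquad rb(G)=\delta
^{c}(G)-\frac{n}{3}.
\]
In particular, $\ell=4$ gives $\delta^{c}(G)=n/2$ and $rb(G)=n/6$.
\end{proposition}

We do not claim that (\ref{mainin}) is best possible between these ratios, for
instance just above $1/2$. There the exact answer is the subject of a conjecture
of Erd\H{o}s, Faudree and Gy\H{o}ri \cite{EFG} even for uncolored graphs.

For fans, let $k\geq2$ and take a complete bipartite graph with classes $A$ and
$B$, where $|A|=k(k-1)$ and $|B|=|A|-1$. Add $k-1$ disjoint stars $K_{1,k-1}$
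covering $A$, and give all edges distinct colors. The minimum degree is
$(n+1)/2$. The neighborhood of a vertex of $B$ induces the $k-1$ stars. All edges
in the neighborhood of a vertex of $A$ meet its at most $k-1$ neighbors in $A$.
So no neighborhood contains a matching of size $k$, and we have the following.

\begin{proposition}
For every $k\geq2$ there is a properly colored graph of order $n=2k^{2}-2k-1$
with $\delta^{c}(G)=(n+1)/2$ and no $k$-fan.
\end{proposition}

Thus the bound on $n$ in Theorem \ref{th2} is optimal up to the value of $C$.
That a quadratic bound is necessary also follows from the work of DeBiasio and
Wimbish \cite{DW} on uncolored fans.

Finally, the books and fans that we find cannot be required to be properly
colored as a whole. Take a regular tournament of odd order $n$ and color each arc
by its head. Then $\delta^{c}(G)=(n+1)/2$, and the rainbow triangles are the
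cyclic ones. Every cyclic triangle through $v$ contains an arc of color $v$
entering $v$. It follows that two rainbow triangles with a common edge or a
common vertex never form a properly colored graph.

\section{\label{secProofs}Proofs}

\subsection{Proof of Lemma \ref{leB}}

(i) Let $e=uv$. The number of neighbors joined to $u$ in a color other than
$c(e)$ is
\[
d(u)-1-m(u,v)=\delta-1+j(u,v),
\]
and similarly for $v$. These two sets of neighbors lie among the $n-2$ vertices
other than $u$ and $v$, and their intersection is the set of clean vertices.
Hence $p(e)+q(e)\geq2\delta-2+\sigma(e)-(n-2)$.

(ii) A vertex $w$ counted by $q(uv)$ determines a pair $\{wu,wv\}$ of edges of
the same color at $w$, and this pair determines $uv$. By (\ref{summ}), the number
of pairs of edges of the same color at $w$ is
\begin{equation}
\sum_{\alpha}\frac{m_{\alpha}(w)\left(  m_{\alpha}(w)+1\right)  }{2}\leq
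\frac{s(w)\left(  s(w)+1\right)  }{2}.\label{pairs}
\end{equation}

(iii) Write $s=s(u)$. By (\ref{summ}), $\sum_{v\in U}m(u,v)\leq s$, which gives
the first inequality. For the second, note that
\[
j(u,v)\left(  j(u,v)+1\right)  \geq s(s+1)-(2s+1)m(u,v).
\]
Now sum over $v\in U$ and use $(2s+1)s\leq2s(s+1)$.\hfill$\square$

\subsection{Proof of Lemma \ref{leW}}

For an edge $e$, let $a(e)$ be the largest number of pages of $e$ that are joined
to one end of $e$ by edges of a single color. Fix such an end, calling it the
\emph{marked} end, and a corresponding set $P(e)$ of $a(e)$ pages. If $p(e)=0$,
then $a(e)=0$ and $P(e)=\varnothing$. For a rainbow triangle $T$ containing $e$,
set $b(T,e)=a(e)-1$ if the third vertex of $T$ belongs to $P(e)$, and $b(T,e)=0$
otherwise. For a vertex $x$ of a rainbow triangle $T=xyz$ put
\[
r(T,x)=s(x)-m(x,y)-m(x,z).
\]

We first prove that every rainbow triangle $T$ satisfies
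\begin{equation}
\sum_{e\in E(T)}\left(  p(e)+q(e)\right)  \geq3\beta+\sum_{x\in V(T)}
r(T,x)+\sum_{e\in E(T)}b(T,e).\label{tri}
\end{equation}
The left-hand side counts the pairs $(w,e)$ such that $e$ is an edge of $T$ and
$w$ is clean for $e$. We exhibit three disjoint families of such pairs.

First, each vertex of $T$ is clean for the opposite edge. This gives $3$ pairs.

Second, say that $x\in V(T)$ is \emph{good} for a vertex $w\notin V(T)$ if $xw$
is an edge whose color differs from the colors of both edges of $T$ at $x$. Those
two colors are distinct, so $x$ is good for exactly $\delta-2+r(T,x)$ vertices.
If $i$ vertices of $T$ are good for $w$, then $w$ is clean for the $\binom{i}
{2}\geq i-1$ edges joining them. Summing over the $n-3$ vertices $w\notin V(T)$,
we obtain at least
\[
3\delta-6+\sum_{x\in V(T)}r(T,x)-(n-3)=3\beta-3+\sum_{x\in V(T)}r(T,x)
\]
pairs $(w,e)$ in which both ends of $e$ are good for $w$.

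Third, let $T=xyz$ and $e=xy$, where $x$ is the marked end of $e$ and $z\in
P(e)$. Each of the $a(e)-1$ vertices $w\in P(e)\setminus\{z\}$ lies outside $T$
and is clean for $e$. Since $c(xw)=c(xz)$, the vertex $x$ is not good for $w$, so
the pair $(w,e)$ has not been counted yet. This gives $b(T,e)$ further pairs for
each edge $e$ of $T$, and (\ref{tri}) follows.

Now sum (\ref{tri}) over all rainbow triangles. The left-hand side becomes
$\sum_{e}p(e)(p(e)+q(e))$. The terms $3\beta$ add up to $\beta\sum_{e}p(e)$, and
the terms $b(T,e)$ add up to $\sum_{e}a(e)(a(e)-1)$.

Divide each term $r(T,x)$ equally between the two edges of $T$ at $x$. An edge
$e=uv$ then receives from its end $u$ the amount
\[
\frac{1}{2}\Big(  p(e)j(u,v)-\sum_{w}m(u,w)\Big)  ,
\]
where $w$ runs over the pages of $e$. The edges from $u$ to these pages avoid the
color $c(e)$ and use any other color at most $a(e)$ times. So, by (\ref{summ}),
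\[
\sum_{w}m(u,w)\leq a(e)\sum_{\alpha\neq c(e)}m_{\alpha}(u)\leq a(e)j(u,v).
\]
Thus $e$ receives at least $(p(e)-a(e))\sigma(e)/2$ from its two ends, and
\[
\sum_{e}p(e)\left(  p(e)+q(e)-\beta\right)  \geq\sum_{e}\left(  \frac
{p(e)\sigma(e)}{2}+a(e)\left(  a(e)-1\right)  -\frac{a(e)\sigma(e)}{2}\right)  .
\]
It remains to note that for all integers $a,\sigma\geq0$,
\[
a(a-1)-\frac{a\sigma}{2}\geq-\frac{\sigma^{2}}{16}-\frac{\sigma}{2}.
\]
This is clear if $\sigma=0$. If $\sigma\geq1$, then the left-hand side is at
least $-(\sigma+2)^{2}/16$, and $(\sigma+2)^{2}\leq\sigma^{2}+8\sigma
$.\hfill$\square$

\subsection{Proof of Claim \ref{cl1}}

By (\ref{cover}), every vertex lies in at most $2kn$ rainbow triangles, so
$3t(G)\leq2kn^{2}$. Since $e(G)\geq n^{2}/4$, Corollary \ref{corT} gives
\begin{equation}
2\delta-n\leq8k\qquad\text{and}\qquad\sum_{u}s(u)=O(kn).\label{first}
\end{equation}

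Fix a vertex $v$. The number of monochromatic paths $vzu$ starting at $v$ is
\begin{equation}
\sum_{z\in\Gamma(v)}m(z,v)\leq\sum_{z}s(z)=O(kn).\label{paths}
\end{equation}
In particular, $\sum_{u\in\Gamma(v)}q(vu)=O(kn)$.

Choose a set $U\subset\Gamma(v)\setminus W(v)$ of at least $\delta-2k$ vertices
joined to $v$ in distinct colors. For $u\in U$, every page of $vu$ is a neighbor
of $u$ in $L(v)$, and so belongs to $W(v)$. Hence $p(vu)<2k$, and Lemma
\ref{leB}(i) gives $j(v,u)\leq2k+q(vu)$. Summing over $U$ and applying Lemma
\ref{leB}(iii), we obtain
\[
\left(  |U|-1\right)  s(v)\leq2kn+\sum_{u\in U}q(vu)=O(kn).
\]
As $|U|-1\geq n/4$, we have $s(v)=O(k)$. By (\ref{first}), $d(v)=\delta
+s(v)\leq n/2+O(k)$.

Finally, we count the triangles containing $v$. At most $2kn$ of them are
rainbow. By (\ref{pairs}), $O(k^{2})$ of them have two edges of the same color at
$v$. Each remaining one contains a monochromatic path $vzu$, so there are $O(kn)$
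of them by (\ref{paths}). Hence $\Gamma(v)$ induces $O(kn)$
edges.\hfill$\square$

\subsection{Proof of Claim \ref{cl2}}

Take any vertex $v$, and set $X=\Gamma(v)$ and $Y=V(G)\setminus X$. By Claim
\ref{cl1}, both sets have size $n/2+O(k)$, and $X$ induces $O(kn)$ edges. Since
$\delta>|Y|$, the number of edges between $X$ and $Y$ is at least
\[
\delta|X|-O(kn)\geq|X||Y|-O(kn).
\]
Call a vertex of $X$ or $Y$ \emph{typical} if it has at most $n/10$
non-neighbors in the other set. Then all but $O(k)$ vertices are typical.

Let $w$ be an arbitrary vertex. Let $Z\in\{X,Y\}$ be a set containing at least
half of its neighbors, and let $Z^{\prime}$ be the other set. Then $|\Gamma
(w)\cap Z|\geq n/4$. So each typical vertex of $\Gamma(w)\cap Z^{\prime}$ has at
least $3n/20$ neighbors in $\Gamma(w)\cap Z$. As $\Gamma(w)$ induces $O(kn)$
edges, there are only $O(k)$ such typical vertices. Therefore
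\begin{equation}
|\Gamma(w)\cap Z^{\prime}|=O(k).\label{side}
\end{equation}

Let $A$ be the set of vertices having at least half of their neighbors in $Y$,
and let $B=V(G)\setminus A$. A typical vertex has at least $0.39n$ neighbors in
the other set, and its degree is at most $0.51n$. Hence the typical vertices of
$X$ belong to $A$, and those of $Y$ belong to $B$. It follows that $A$ and $B$
differ from $X$ and $Y$, respectively, in $O(k)$ vertices. So both classes have
size $n/2+O(k)$, and by (\ref{side}) every vertex has $O(k)$ neighbors in its own
class. Since all degrees exceed $n/2$, every vertex also has $O(k)$ non-neighbors
in the other class.\hfill$\square$

\subsection{Proof of Claim \ref{cl3}}

Let $h$ be the number of inner edges. Then
\begin{equation}
\sum_{u}s(u)=2e(G)-\delta n\leq2\left(  \frac{n^{2}}{4}+h\right)  -\frac{n^{2}
}{2}=2h.\label{sh}
\end{equation}
Since $s(u)=O(k)$ for every $u$, Lemma \ref{leB}(ii) gives
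\begin{equation}
\sum_{e}q(e)=O(k)h.\label{qh}
\end{equation}
By (\ref{inner}) and (\ref{qh}),
\[
\sum_{e\text{ inner}}p(e)\geq\frac{hn}{3}-O(k)h\geq\frac{hn}{4}.
\]

On the other hand, this sum counts the pairs $(e,v)$ in which $e$ is an inner edge
of $L(v)$. For a given $v$, each such edge meets $W(v)$, and by Claim \ref{cl2}
each vertex lies in $O(k)$ inner edges. So there are $O(k^{2}n)$ pairs in all.
Thus $h=O(k^{2})$, and the claim follows from (\ref{sh}) and
(\ref{qh}).\hfill$\square$

\end{document}
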